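# The condensation phase transition in regular $k$-SAT on arbitrary hypergraphs of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity method derives the phase diagram of a sparse constraint satisfaction problem from its local, tree-like structure. Proofs of its condensation predictions, by contrast, have relied on the randomness of the underlying graph. We show that for regular $k$-SAT with $k$ large this randomness is unnecessary. On every locally tree-like regular hypergraph with random balanced signs, condensation occurs at exactly the inverse temperature that Bapst and Coja-Oghlan found for the random regular formula. No expansion is assumed. We also determine the free energy of the planted model at every temperature.

## 1. Introduction

### 1.1. Background and motivation

At the *condensation* transition, the free energy of a random constraint satisfaction problem departs from its replica symmetric value [18]. Bapst and Coja-Oghlan [4] located this transition for random regular $k$-SAT with $k$ large. Their answer is expressed in terms of a random tree, as is the physics calculation that it confirms.

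It is therefore natural to ask whether the tree alone determines the transition. Condensation takes place in the clustered phase, where the Gibbs measure has long-range correlations, so the global geometry might well matter. Moreover, the usual proofs average over the graph, rewire it, or use its expansion. None of this is possible on a prescribed hypergraph, which might even be glassy in one part and not in another.

Let $H=(V,E)$ be a $d$-regular $k$-uniform hypergraph on $n$ *variables*, with $d$ even. Its edges are the *clauses*. Group the $d$ occurrences of each variable into pairs in an arbitrary way. Independently for each pair, negate one of its two occurrences, chosen uniformly. This produces a sign array $J$ and a $k$-SAT formula in which every variable occurs $d/2$ times with each sign. Its partition function is
$$Z=\sum_{\sigma\in\{\pm1\}^V}\exp\bigl(-\beta\,\#\{\text{clauses violated by }\sigma\}\bigr).$$
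A sequence $H_n$ is *locally tree-like* if for every $\ell$ its incidence graph has $o(n)$ cycles of length at most $\ell$. Our results hold for all pairings. By choosing the pairing at random, they also hold for uniformly random balanced signs.

### 1.2. Results

Put $p=2^{-k}$ and $c=1-e^{-\beta}$, and let $q\in(0,1)$ solve $2q-1=cq^k$. The annealed free energy will turn out to be
$$\mathcal F=\ln2+\frac dk\ln(1-cq^k)-\frac d2\ln\bigl(4q(1-q)\bigr).$$

The competing quantity is defined on the infinite paired $d$-regular $k$-uniform hypertree. Call two clauses *partners* if they contain the two occurrences of a pair. The partner graph is a forest. Let $\nu_\infty$ be the Markov field of literal values on this forest in which paired literals have opposite values, and a clause has any given pattern with $j$ false literals with probability proportional to $e^{-\beta\mathbf 1\{j=k\}}q^j(1-q)^{k-j}$. This is consistent, because each literal is true with probability $1/2$. A clause is violated with probability $\vartheta=e^{-\beta}q^k/(1-cq^k)$.

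For finite sets of variables $K$ and $Y$, let
$$w(K)=\exp(-\beta\cdot\text{increase in the number of violated clauses when $K$ is flipped}),\qquad Z(Y)=\sum_{K\subset Y}w(K).$$
Give the variables independent uniform labels in $[0,1]$. Fix $v$, and let $Y_\ell$ consist of the variables within distance $\ell$ of $v$ whose label is smaller than that of $v$. Set
$$\mathcal S_\ell=\mathbb E\ln\frac{Z(Y_\ell\cup\{v\})}{Z(Y_\ell)},\qquad \mathcal S=\lim_{\ell\to\infty}\mathcal S_\ell,\qquad \mathcal B=\mathcal S-\frac dk\beta\vartheta .$$
The ratio is the reciprocal of a Belief Propagation marginal on a finite tree, and the limit exists by Lemma 2.2. Both $\mathcal F$ and $\mathcal B$ depend only on $k,d,\beta$.

**Theorem 1.1.** *There is $k_0$ such that the following holds for all $k\ge k_0$, all even $d\le(1+k^{-5})k2^k\ln2$, all $\beta>0$ and every locally tree-like sequence $H_n$.*

1. *If $\mathcal B\le\mathcal F$, then $n^{-1}\mathbb E\ln Z\to\mathcal F$.*
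2. *If $\mathcal B>\mathcal F$, then $\limsup n^{-1}\mathbb E\ln Z\le\mathcal F-\delta$ for some $\delta=\delta(k,d,\beta)>0$.*

The range of $d$ extends beyond the satisfiability threshold $d_{k\text{-SAT}}$ of the random regular formula. Let $\beta_{\rm cond}=\inf\{\beta>0:\mathcal B>\mathcal F\}$.

**Corollary 1.2.** *If $\beta_{\rm cond}<\infty$, then every subsequential limit of $\beta\mapsto n^{-1}\mathbb E\ln Z$ is analytic on $(0,\beta_{\rm cond})$ and is not analytic at $\beta_{\rm cond}$. For $d\le d_{k\text{-SAT}}$, the number $\beta_{\rm cond}$ is the threshold of [4].*

**Corollary 1.3.** *Fix $\varepsilon>0$, let $k\ge k_0(\varepsilon)$, let $d$ be as in Theorem 1.1, and put $\alpha_k=2^k\ln2-\frac{k+3}2\ln2$. If $d/k\ge\alpha_k+\varepsilon$, then $\beta_{\rm cond}<\infty$. If $d/k\le\alpha_k-\varepsilon$, then on every locally tree-like sequence some assignment violates only $o(n)$ clauses w.h.p.*

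The *planted model* is obtained by reweighting the signs by $Z/\mathbb EZ$. For this model we find the free energy on both sides of the transition.

**Theorem 1.4.** *Let $k,d,\beta$ be as in Theorem 1.1, and suppose that the girth of $H_n$ tends to infinity. In the planted model, $n^{-1}\ln Z\to\max\{\mathcal F,\mathcal B\}$ in probability.*

We do not determine the free energy of the unplanted model when $\mathcal B>\mathcal F$.

### 1.3. Outline and related work

For random instances much has been proved since [4]. Coja-Oghlan, Krzakala, Perkins and Zdeborová [7] located condensation in a broad class of models. Sly, Sun and Zhang [23] computed the free energy of random regular NAE-SAT in the condensed phase. He, Li and Yang [14] determined the condensation threshold of uniformly random $k$-SAT for large $k$. The Mézard–Parisi formula is now a theorem [20, 21], and Achlioptas and Vorobyev [2] determined the $k$-SAT threshold for all $k\geq3$. All these results concern random hypergraphs, as does the comparison with spatially coupled ensembles in [13].

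On prescribed locally tree-like graphs, free energies are known under uniqueness or monotonicity hypotheses [9], and for Ising models under a high-temperature spectral condition [19]. Closest to our problem are the results on the first-order transition of the ferromagnetic random cluster model, obtained on expanders by Helmuth, Jenssen and Perkins [15] and on all regular graphs of large girth by Bencs, Borbényi and Csikvári [5]. Formulas with a worst-case hypergraph and random signs have been studied algorithmically at much higher densities [10, 12]. We know of no earlier determination of the condensation threshold of a constraint satisfaction problem on arbitrary hypergraphs of large girth.

The strategy of comparing the first moment with the cluster of a planted assignment comes from [1, 4, 8]. The new difficulty is that a second assignment can lie in the planted cluster on part of $H$ and be uncorrelated with it elsewhere. We approximate the first part by a member of a family of $e^{o(n)}$ sets. We then average the logarithm of the weight inside this set and the weight itself outside it, and prove that the interface costs more than all the errors that it causes.

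We borrow several tools: the exchange argument of disagreement percolation [6], subspace enumeration [3, 16], the Fortuin–Kasteleyn expansion, and encodings in the style of the container method [22].

### 1.4. Notation and preliminaries

Throughout, $k$ is large, and the constants in $O(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $n\to\infty$ with $k,d,\beta$ and an auxiliary integer $L$ fixed. We write $\varepsilon_L$ for quantities independent of $n$ that tend to $0$ as $L\to\infty$.

*We may assume that the girth tends to infinity.* Indeed, suppose that the incidence $(v,a)$ lies on a cycle of length at most $\ell$. Choose an incidence $(v',a')$ at distance more than $\ell$ that lies on no such cycle, and replace the two by $(v,a')$ and $(v',a)$, keeping signs and pairs attached to the variables. This destroys a short cycle, creates none, and changes $\ln Z$ by at most $2\beta$. If $\ell\to\infty$ slowly, $o(n)$ such switchings suffice.

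For $W\subset V$, let $e(W)$ be the number of clauses contained in $W$, and let
$$b(W)=\frac1d\sum_{a\not\subset W}|a\cap W|=|W|-\frac kd\,e(W).$$
At most $d\,b(W)$ clauses meet both $W$ and its complement.

Let $s$ denote an array of literal values that are opposite on each pair, with $-1$ meaning false. For $\rho\in\{\pm1\}^V$, the array $s\rho$ arises by multiplying all occurrences of each $v$ by $\rho_v$. A superscript $K$ means that the variables of $K$ are flipped. Put
$$\psi(s_a)=1-c\mathbf 1\{s_a\equiv-1\},\qquad\Psi(s)=\prod_a\psi(s_a).$$
Thus $Z=\sum_\sigma\Psi(J\sigma)$ and $w(K)=\Psi(s^K)/\Psi(s)$. Further, let
$$\lambda=\frac{c^2p}{1-2cp},\qquad\kappa=\frac{\lambda d}k\le\ln2+k^{-5}.$$
We always have $dp\le k$ and $d\lambda\le k$. The *critical range* is $\kappa\ge0.69$. In this range $dp\ge0.68k$ and $(1-e^{-\beta/4})^2\ge1/2$.

We use Finner's inequality [11]: if each of a family of independent random variables is an argument of at most $t$ of the functions $g_a$, where $t\ge1$, then $\mathbb E\prod_a|g_a|\le\prod_a\|g_a\|_t$.

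Call a family $f=(f_a)$ of functions $f_a:\{\pm1\}^a\to[0,1]$ *mild* if each $f_a$ equals $1$ on all but at most three patterns. For uniformly random $s$, put
$$\langle f\rangle=\mathbb E\prod_af_a(s_a),\qquad U(f)=\ln\langle f\rangle-\sum_a\ln\mathbb Ef_a .$$
Let $\mathbb P_f$ be the uniform law reweighted by $\prod_af_a$.

**Lemma 1.5.** *Let $f$ be mild. Any prescription of the values of $j$ distinct pairs has $\mathbb P_f$-probability at most $(1/2+5p)^j$. Replacing one $f_a$ so that $f$ stays mild changes $U(f)$ by $O(kp^2)$.*

*Proof.* This is the induction of the Lovász Local Lemma. We claim that deleting one factor multiplies $\langle f\rangle$ by at most $(1-4p)^{-1}$. If this holds for $f$ and its subfamilies, then deleting the at most $2j$ factors that involve the given pairs proves the first assertion for $f$.

By induction on the number of factors, each pattern at $a$ therefore has probability at most $p(1+O(kp))$ once $f_a$ has been deleted. This proves the claim.

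For a lower bound on the same probability, delete the factors of the $k$ partners of $a$ as well. Given the pattern at $a$, each of them differs from $1$ with probability $O(p)$. Hence the probability is at least $p(1-O(kp))$. Inserting $f_a$ thus multiplies $\langle f\rangle$ by $\mathbb Ef_a+O(kp^2)$. ∎

## 2. Outline

### 2.1. The planted model

Write $\nu=\mathbb P_\psi$. To generate the planted model, draw $\sigma$ uniformly, draw $s$ independently from $\nu$, and set $J=s\sigma$. Given $J$, the assignment $\sigma$ has the Gibbs law $\Psi(J\sigma)/Z$. The following facts are proved in Section 6.1.

**Proposition 2.1.**

1. *$\ln\mathbb EZ=n\mathcal F+o(n)$.*
2. *The marginals of $\nu$ on balls of fixed radius converge uniformly to those of $\nu_\infty$.*
3. *Suppose that $|\varphi_v|\le C$ and that $\varphi_v$ depends only on $s$ and the labels within distance $\ell$ of $v$. Then for every $\delta>0$ and large $n$, under $\nu$,*
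$$\mathbb P\Bigl[\Bigl|\sum_v(\varphi_v-\mathbb E\varphi_v)\Bigr|>\delta n\Bigr]\le e^{-\delta'n},\qquad\delta'=\delta'(k,d,\beta,\ell,C,\delta)>0.$$

**Lemma 2.2.** *The limit $\mathcal S$ exists, and $\mathbb E\ln Z\ge n\mathcal B-o(n)$ in the planted model.*

*Proof.* The ratio $Z(Y)/Z(Y\cup\{v\})$ is the conditional probability of the actual value of $\sigma_v$, given $J$ and the restriction of $\sigma$ to $V\setminus(Y\cup\{v\})$. So $\mathbb E\ln(Z(Y\cup\{v\})/Z(Y))$ is a conditional entropy. It increases with $Y$ and is at most $\ln2$. By Proposition 2.1, $\mathcal S_\ell$ is increasing and bounded. Adding the variables in the order of their labels gives $\mathbb E\ln Z(V)\ge n\mathcal S_\ell-o(n)$. Finally, $Z=\Psi(s)Z(V)$. ∎

### 2.2. Droplets

A clause $a$ is *$X$-tight* if all its literals outside the set $X$ are false under $s$. The *components* of $X$ are the classes obtained by joining variables of $X$ that share an $X$-tight clause. A clause that is not $X$-tight stays satisfied whichever subset of $X$ is flipped. Hence, if $X'$ is a union of components of $X$,
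$$w(K)=w(K\cap X')\,w(K\setminus X')\qquad\text{for all }K\subset X.\tag{2.1}$$

Call $K$ *scattered* if each of its components, or *droplets*, has at most $L$ variables. Let $Z_L(Y)$ be the sum of $w(K)$ over the scattered $K\subset Y$. In Section 3 we prove the following.

**Proposition 2.3.** *In the critical range, let $z=4\exp(-dp(1-e^{-\beta/4})^2)\le e^{-k/3}$. Then $\mathcal S_0\le4z$ and $\mathcal S_0\le\mathcal S\le\mathcal S_0+8k^3z^2$. Moreover, there is $\delta'=\delta'(k,d,\beta,L)>0$ such that for every $R\subset V$, with $\nu$-probability at least $1-e^{-\delta'n}$,*
$$\bigl|\ln Z_L(R)-\mathcal S|R|\bigr|\le k^{-5}b(R)+\varepsilon_Ln .$$

### 2.3. The region of agreement

We describe a second assignment $\tau$ by $\rho=\sigma\tau$. Fix a sequence $\delta_n\to0$. For $B\subset R\subset V$, let $\mathcal A(R,B)$ be the set of all $\rho$ such that $\{v\in R:\rho_v=-1\}=B$ and
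$$b(W)\ge k^{-3/5}|W\setminus R|+k^{1/3}|B|+k^{-2}b(R)-\delta_nn\qquad\text{whenever }R\setminus B\subset W\subset\{\rho=1\}.\tag{2.2}$$
Informally, the two assignments have no region of agreement with small boundary beyond $R$. In Section 4 we show that few sets $R$ are needed.

**Proposition 2.4.** *In the critical range there are $\delta_n\to0$, a family $\mathcal R$ of $e^{o(n)}$ subsets of $V$ and a map $\rho\mapsto R(\rho)\in\mathcal R$, all depending only on $H$, with the following property. Let $R=R(\rho)$, and obtain $\rho'$ from $\rho$ by changing some entries in $R$ from $-1$ to $1$. Then $\rho'\in\mathcal A(R,B)$, where $B=\{v\in R:\rho'_v=-1\}$.*

Call a clause *inner* if it is contained in $R$, and *outer* otherwise. Define the mild family
$$f^{R,\rho}_a(s_a)=\begin{cases}\sqrt{\psi(s_a)\psi((s\rho)_a)}&\text{if $a$ is inner,}\\ \psi(s_a)\psi((s\rho)_a)&\text{if $a$ is outer.}\end{cases}$$
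Our substitute for the second moment is the following estimate, proved in Section 6.2.

**Proposition 2.5.** *In the critical range, uniformly in $B\subset R\subset V$,*
$$\sum_{\rho\in\mathcal A(R,B)}\frac{\langle f^{R,\rho}\rangle}{\langle\psi\rangle}\le\exp\Bigl(\bigl(n-|R|+b(R)\bigr)\mathcal F-k^{-3}b(R)-k^{1/5}|B|+o(n)\Bigr).$$
*If $\kappa<0.69$, then $\sum_{\rho\in\{\pm1\}^V}\langle f^{\emptyset,\rho}\rangle/\langle\psi\rangle\le e^{n\mathcal F+o(n)}$.*

Section 5 combines these three propositions to obtain

**Proposition 2.6.** *In the critical range, the planted model satisfies $\ln Z\le n\max\{\mathcal F,\mathcal B\}+o(n)$ w.h.p.*

### 2.4. Proofs of the main results

*Proof of Theorem 1.4.* The planted probability that $Z\le e^{-\varepsilon n}\mathbb EZ$ is at most $e^{-\varepsilon n}$. This gives the lower bound $\mathcal F$.

If $\kappa<0.69$, the last sum in Proposition 2.5 is the planted expectation of $Z$. Markov's inequality gives the upper bound $\mathcal F$. Jensen's inequality and Lemma 2.2 show that $\mathcal B\le\mathcal F$ in this case.

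In the critical range the upper bound is Proposition 2.6. Since $Z\ge\Psi(s)Z_L(V)$, Propositions 2.1 and 2.3 show that in the planted model
$$\mathbb P[\ln Z<n(\mathcal B-\varepsilon)]\le e^{-\delta'n},\qquad\delta'=\delta'(k,d,\beta,\varepsilon)>0.\tag{2.3}$$
This gives the lower bound $\mathcal B$. ∎

*Proof of Theorem 1.1.* Suppose that $\mathcal B\le\mathcal F$. By Theorem 1.4, the event $|\ln Z-n\mathcal F|\le\varepsilon n$ carries at least half of $\mathbb EZ$. Its unplanted probability is therefore at least $e^{-\varepsilon n-o(n)}$. Each pair of signs affects $\ln Z$ by at most $2\beta$. Azuma's inequality, followed by $\varepsilon\to0$, gives (1).

Suppose that $\mathcal B>\mathcal F$. Then we are in the critical range. With $\varepsilon=(\mathcal B-\mathcal F)/2$, inequality (2.3) says that
$$\mathbb E\bigl[Z\,\mathbf 1\{\ln Z<n(\mathcal F+\varepsilon)\}\bigr]\le e^{-\delta'n}\,\mathbb EZ .$$
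By Markov's inequality the indicator equals $1$ w.h.p. A second application gives $\ln Z\le n(\mathcal F-\delta'/2)$ w.h.p. As $n^{-1}\ln Z$ is bounded, (2) follows. ∎

*Proof of Corollary 1.2.* We have $\beta_{\rm cond}>0$, because $\kappa<0.69$ for small $\beta$. Every limit equals the analytic function $\mathcal F$ below $\beta_{\rm cond}$ and differs from it at points arbitrarily close to $\beta_{\rm cond}$. This proves the first assertion.

By [4, Corollaries 1.4 and 1.5], the threshold of [4] is the infimum of those $\beta$ for which the free energy of the random regular formula is smaller than the annealed value $\mathcal F$. The hypergraph of that formula is locally tree-like w.h.p., and given the hypergraph its signs are uniformly random and balanced. So Theorem 1.1 identifies this infimum with $\beta_{\rm cond}$. ∎

*Proof of Corollary 1.3.* Write $d/k=2^k\ln2-x$ and let $\beta\to\infty$. In the limit $2q-1=q^k=p(1+kp+O(k^2p^2))$, whence
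$$\mathcal F\to p\Bigl(x(1+O(kp))-\tfrac{k+1}2\ln2+o_k(1)\Bigr).$$
Outside the critical range $\mathcal B\le\mathcal F$, so we may assume that we are inside it. Then $xp\le0.004$.

As $\beta\to\infty$ we have $\beta\vartheta\to0$, and $\mathcal S_0$ tends to $\ln2$ times the probability that $v$ supplies the only true literal of none of its clauses. This probability is $(1-q^{k-1})^{d/2}=(1+o_k(1))e^{-dp}$. By Proposition 2.3, $\mathcal B=(1+o_k(1))\,pe^{kxp}\ln2$ for large $\beta$.

Now $e^{kxp}=1+o_k(1)$ for $0\le x\le k^2$, and $e^{kxp}=o_k(x)$ for $k^2\le x\le0.004/p$. For $x<0$ the limit of $\mathcal F$ is negative. Thus for large $\beta$ we have $\mathcal B>\mathcal F$ if $d/k\ge\alpha_k+\varepsilon$, and $\mathcal B\le\mathcal F$ if $d/k\le\alpha_k-\varepsilon$. In the second case, the least number of violated clauses is at most $(n\ln2-\ln Z)/\beta=O(n/\beta)$ w.h.p., for every large $\beta$. ∎

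## 3. The cluster size

*In this section we prove Proposition 2.3.*

### 3.1. Counting trees

A *growth tree* is a rooted tree whose nodes are variables and clauses. The children of a variable are distinct clauses containing it. The children of a clause $a$ are a nonempty set $X_a\subset a$ of variables, and possibly some partners of $a$. A clause is *fresh* unless its parent is a clause. The *$x$-weight* of the tree is the product of a factor $x$ for each variable and a factor $2^{|X_a|+2}p$ for each fresh clause $a$.

**Lemma 3.1.** *Let $x\le k^{-3}$. The growth trees rooted at a given variable have total $x$-weight at most $2x$. Those rooted at a given clause have total $x$-weight at most $40kxp$.*

*Proof.* We use induction on the depth, and also claim that the subtrees rooted at the partners of a clause contribute a total factor of at most $2$. That factor is at most $\bigl(1+2((1+2x)^k-1)\bigr)^k\le2$. The total at a fresh clause is at most $8p((1+4x)^k-1)\le40kxp$. The total at a variable is at most $x(1+40kxp)^d\le2x$. ∎

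### 3.2. Exchanging droplets

Let $\ell$ be the largest integer with $(dk)^{\ell+1}\le L$. For $v\notin Y$, put $Q_v(Y)=Z_L(Y\cup\{v\})/Z_L(Y)\ge1$. For $\Gamma\subset V$, put
$$I(\Gamma)=\mathbf 1\{\Gamma\text{ has exactly one component}\}\sum_{K_1\cup K_2=\Gamma}\bigl(w(K_1)w(K_2)\bigr)^{1/4}.$$

**Lemma 3.2.** *For $v\notin Y\cup Y'$ we have $|\ln Q_v(Y)-\ln Q_v(Y')|\le4\sum_\Gamma I(\Gamma)$. The sum ranges over the sets $\Gamma\ni v$ with $|\Gamma|\le3kL$ that have more than $\ell$ elements or meet $Y\triangle Y'$.*

*Proof.* Expand $Z_L(Y\cup\{v\})Z_L(Y')$ as a sum over pairs $(K,K')$. Pairs with $v\notin K$ also occur in $Z_L(Y)Z_L(Y'\cup\{v\})$.

If $v\in K$, let $\Gamma_0$ be its component in $K\cup K'$. Suppose that $\Gamma_0$ avoids $Y\triangle Y'$, and exchange $K\cap\Gamma_0$ with $K'\cap\Gamma_0$. This operation is injective, keeps both sets scattered, and preserves the product of the weights by (2.1). It produces a term of $Z_L(Y)Z_L(Y'\cup\{v\})$ whose second set contains $v$.

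For each remaining pair, start with $K_1$ equal to the component of $v$ in $K$, and with $K_2=\emptyset$. Write $\Gamma=K_1\cup K_2$. While $\Gamma\ne\Gamma_0$ and $|\Gamma|\le\ell$, choose a $(K\cup K')$-tight clause that meets both $\Gamma$ and $\Gamma_0\setminus\Gamma$. Add to $K_1$ all components of $K$ that meet this clause, and to $K_2$ all such components of $K'$. The clause becomes $\Gamma$-tight, and $\Gamma$ grows by at most $2kL$.

The final $\Gamma$ has one component and is one of the sets in the statement. By (2.1), the remaining pairs have total weight at most $Z_L(Y)Z_L(Y')\Sigma$, where $\Sigma$ is the sum of $w(K_1)w(K_2)$ over all such $(K_1,K_2)$. Hence $Q_v(Y)\le Q_v(Y')(1+\Sigma)$. Now use $\ln(1+\Sigma)\le4\Sigma^{1/4}$, the subadditivity of the fourth root, and the symmetry between $Y$ and $Y'$. ∎

*Proof of Proposition 2.3.* Let $\Gamma$ be connected in $H$, with $|\Gamma|\le3kL$. Call a clause a *link* if it meets $\Gamma$ at least twice. Since the girth is large, the links form a tree on $\Gamma$ and share no variable outside $\Gamma$. At least $(d-2)|\Gamma|$ clauses meet $\Gamma$ exactly once. If $\Gamma$ has one component, every link is $\Gamma$-tight.

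Fix $K_1\cup K_2=\Gamma$, and consider the mild family $f_a=\psi(s_a)^{1/2}\psi(s_a^{K_1})^{1/4}\psi(s_a^{K_2})^{1/4}$. The corresponding term of $\mathbb E_\nu I(\Gamma)$ equals
$$\frac{\langle f\rangle}{\langle\psi\rangle}\,\mathbb P_f[\text{all links are $\Gamma$-tight}].$$
Hölder's inequality gives $\mathbb Ef_a\le\mathbb E\psi$. If $a$ meets $\Gamma$ exactly once, then for some $\alpha\in\{1/4,1/2\}$,
$$\mathbb Ef_a=\mathbb E\psi-p(1-e^{-\alpha\beta})(1-e^{-(1-\alpha)\beta}).$$
There are $3^{|\Gamma|}$ choices of $(K_1,K_2)$, and $f$ differs from $\psi$ on at most $d|\Gamma|$ clauses. The two parts of Lemma 1.5 therefore give
$$\mathbb E_\nu I(\Gamma)\le z^{|\Gamma|}\prod_{\text{links }a}2^{|a\cap\Gamma|+1}p .$$
The right side is at most the $z$-weight of $\Gamma$ viewed as a growth tree, rooted at any of its variables or links. Lemma 3.1, with $x=2z$ or $x=k^{-3}$, now yields
$$\sum_{\Gamma\ni v,\ |\Gamma|>\ell}\mathbb E_\nu I(\Gamma)\le2^{-\ell},\qquad\sum_{\Gamma\ni v,\ |\Gamma|\ge2}\mathbb E_\nu I(\Gamma)\le2k^3z^2,\qquad\sum_{\Gamma:\ a\text{ is a link}}|\Gamma|\,\mathbb E_\nu I(\Gamma)\le80kzp.\tag{3.1}$$

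A ball of radius $\ell$ has at most $L$ variables, so $Z_L=Z$ on its subsets. Thus $\mathbb E\ln Q_v(Y_\ell)=\mathcal S_\ell+o(1)$. Lemma 3.2 with $Y=Y_\ell$ and $Y'=\emptyset$ gives $\mathcal S_\ell\le\mathcal S_0+8k^3z^2$. Also, $\ln(1+w(\{v\}))\le4I(\{v\})$ gives $\mathcal S_0\le4z$.

Finally, $\ln Z_L(R)=\sum_{v\in R}\ln Q_v(R_v)$, where $R_v$ consists of the variables of $R$ with smaller label than $v$. Apply Lemma 3.2 to $R_v$ and $Y_\ell$. A connected set $\Gamma\ni v$ with $|\Gamma|\le\ell$ can meet $R_v\triangle Y_\ell$ only if one of its links meets both $R$ and $V\setminus R$. By (3.1), the error terms have total expectation at most
$$4\cdot2^{-\ell}n+320kzp\cdot d\,b(R)\le\varepsilon_Ln+k^{-5}b(R).$$
The error terms and the terms $\ln Q_v(Y_\ell)$ are bounded local functions. Proposition 2.1(3) completes the proof. ∎

## 4. Approximating the region of agreement

*In this section we prove Proposition 2.4.*

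**Lemma 4.1.** *There is a family $\mathcal R$ of $e^{o(n)}$ sets such that for every $W\subset V$ some $R\in\mathcal R$ satisfies*
$$|W\setminus R|\le3k^{1/2}b(W)+o(n),\qquad|R\setminus W|\le17k^{-1/2}b(W)+o(n).$$

*Proof.* Let $P$ be the symmetric operator that averages a function over the $d(k-1)$ neighbours of a variable. On the hypertree, the associated walk moves away from its starting point with probability at least $1-1/d$ at each step. Hence $\operatorname{tr}P^{2j}\le n(4/d)^j$ for fixed $j$ and large $n$. As $d>4k^2$, only $o(n)$ eigenvalues exceed $1/k$ in absolute value. Let $\Pi$ project onto the span of their eigenvectors.

We have
$$\langle\mathbf 1_W,(\mathrm{id}-P)\mathbf 1_W\rangle=\sum_{v\in W}P\mathbf 1_{V\setminus W}(v)\le b(W).\tag{4.1}$$
Consequently $\|P(\mathrm{id}-\Pi)\mathbf 1_W\|_2^2\le2k^{-2}b(W)$. The ball of radius $\sqrt n$ in the range of $\Pi$ has an $o(\sqrt n)$-net of size $e^{o(n)}$. Some point $y$ of this net satisfies
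$$\|y-P\mathbf 1_W\|_2^2\le4k^{-2}b(W)+o(n).$$
Let $R=\{v:y(v)\ge1-k^{-1/2}\}$, and let $\mathcal R$ consist of the sets obtained in this way from points of the net. All but $16b(W)/k+o(n)$ variables satisfy $|y(v)-P\mathbf 1_W(v)|\le k^{-1/2}/2$. Call these variables *ordinary*.

An ordinary $v\in W\setminus R$ has $P\mathbf 1_{V\setminus W}(v)\ge k^{-1/2}/2$. By (4.1) there are at most $2k^{1/2}b(W)$ of them.

An ordinary $v\in R\setminus W$ has $P\mathbf 1_{V\setminus W}(v)\le3k^{-1/2}/2$. So at least $d/2$ of its clauses satisfy $1\le|a\setminus W|\le4k^{1/2}$. Each such clause contributes at least $k/(2d)$ to $b(W)$ and is counted for at most $4k^{1/2}$ variables. Hence there are at most $16k^{-1/2}b(W)$ such variables. ∎

*Proof of Proposition 2.4.* Let $V_-=\{\rho=-1\}$, and let $W_0$ minimise
$$b(W)+k^{2/5}|W\cap V_-|-k^{-3/5}|W|$$
over all $W\subset V$. Let $R=R(\rho)$ approximate $W_0$ as in Lemma 4.1. If $R\setminus B\subset W\subset\{\rho'=1\}$, then
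$$|W\cap V_-|=|R\cap V_-|-|B|\le|W_0\cap V_-|+|R\setminus W_0|-|B|,$$
$$|W|=|R|-|B|+|W\setminus R|\ge|W_0|-|W_0\setminus R|-|B|+|W\setminus R|.$$
The minimality of $W_0$ therefore gives
$$b(W)\ge(1-20k^{-1/10})\,b(W_0)+(k^{2/5}-k^{-3/5})|B|+k^{-3/5}|W\setminus R|-o(n).$$
Adding or removing a variable changes $b$ by at most $k$. So $b(R)\le b(W_0)+k|R\triangle W_0|\le k^2b(W_0)/2+o(n)$, and (2.2) follows. ∎

## 5. Removing the droplets

*In this section we prove Proposition 2.6.*

Draw $(J,\sigma)$ from the planted model, and let $\tau$ be an independent Gibbs sample given $J$. Put $\rho=\sigma\tau$, $R=R(\rho)$ and $D=\{v\in R:\rho_v=-1\}$. We split $D$ into a scattered set $K$ and a remainder $B$.

Start with $B=\emptyset$, and at all times write $K=D\setminus B$. A clause is *exposed* if it is outer or meets $B$. Apply the following rules for as long as possible, breaking ties by a fixed order.

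- **D1.** Suppose that an exposed clause $a$ has $X_a=a\cap K\ne\emptyset$, and that its literals outside $X_a$ are all false under $s$, or all false under $s\rho$. Then move $X_a$ to $B$.
- **D2.** If D1 does not apply and $K$ has a component with more than $L$ variables, move one variable of that component to $B$.

Let $\rho'=\rho^K$ for the final $K$. By Proposition 2.4, $\rho'\in\mathcal A(R,B)$.

**Lemma 5.1.**

1. *The set $K$ is scattered, and $\Psi(s\rho)=w(K)\Psi(s\rho')$.*
2. *The array $s\rho'$ has law $\nu$.*
3. *Rule D2 is used at most $n/L$ times.*

*Proof.* (1) The set $K$ is scattered because D2 no longer applies. We check the identity clause by clause. It is trivial for clauses that miss $K$. An exposed clause that meets $K$ is satisfied by each of $s,s^K,s\rho,s\rho'$, because D1 no longer applies. On a clause that is not exposed, $\rho'\equiv1$ and $s\rho=s^K$.

(2) The procedure never inspects a literal of a variable in the final set $K$. It therefore runs identically on $(s^K,\rho)$. Hence, for fixed $J$, the map $(\sigma,\tau)\mapsto(\sigma^K,\tau^K)$ is an involution. By (1) it preserves $\Psi(J\sigma)\Psi(J\tau)$. So $s\rho'=J\tau^K$ has the same law as $J\tau$, namely $\nu$.

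(3) Suppose that D2 is applied to a component $\Gamma$ of the current set $K_0$. Let $T$ be the set of variables moved since then, including the one moved by D2. We show that D1 applies as long as $|T|\le L$.

A clause exposed before this use of D2 cannot later become eligible for D1, since its set $X_a$ only shrinks. Thus $T$ is connected through the clauses used by D1. Some $K_0$-tight clause $a$ meets both $T$ and $\Gamma\setminus T$. By the girth assumption it meets $T$ in a single variable $u$.

This clause was not exposed when D2 was used, since D1 would then have applied to it. So it is inner, and $a\cap D=X_a\cup\{u\}$. Its literals outside $X_a\cup\{u\}$ are false under both $s$ and $s\rho$. The literal of $u$ is false under one of the two. Hence D1 applies. ∎

The run defines a forest of growth trees with variable set $B$. Variables moved by D2 are roots. A clause $a$ used by D1 has variable children $X_a$, and is placed as follows. If it is a partner of a previously used clause, it becomes a child of that clause. Otherwise it is fresh. It then becomes a root if it is outer, and a child of one of its previously moved variables if it is inner.

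Let $\mathcal T_R$ be the set of forests of growth trees with distinct variables in $R$ and distinct clauses such that

- there are at most $n/L$ variable roots,
- all clause roots are outer, and
- no two fresh clauses are partners.

At most $d\,b(R)$ outer clauses meet $R$. By Lemma 3.1, the total $k^{-10}$-weight of $\mathcal T_R$ is at most
$$\exp\bigl(40k^{-8}b(R)+\varepsilon_Ln\bigr).\tag{5.1}$$

Say that $(s,\rho')$ *obeys* a forest if for each fresh clause $a$ the literals outside $X_a$ are all false under $s$, or all false under $s\rho'$. Our pair obeys the forest of its run, because clauses used by D1 miss the final $K$. Define
$$\Theta_R=\sum_{T\in\mathcal T_R}\ \sum_{\rho'\in\mathcal A(R,B_T)}\mathbf 1\{(s,\rho')\text{ obeys }T\}\,\frac{\prod_af_a^{R,\rho'}(s_a)}{\Psi(s)},$$
where $B_T$ is the variable set of $T$.

For fixed $\rho'$ and $f=f^{R,\rho'}$, Lemma 1.5 bounds the $\mathbb P_f$-probability of obeying $T$ by $\prod_{a\text{ fresh}}2^{|X_a|+2}p$. Since $\exp(-k^{1/5})\le k^{-10}$, Proposition 2.5 and (5.1) give
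$$\mathbb E_\nu\Theta_R\le\exp\Bigl(\bigl(n-|R|+b(R)\bigr)\mathcal F-\tfrac12k^{-3}b(R)+\varepsilon_Ln+o(n)\Bigr).\tag{5.2}$$

*Proof of Proposition 2.6.* Call an array *typical* if for every $R\in\mathcal R$ it violates $\vartheta e(R)+o(n)$ clauses inside $R$. For a suitable error term, Proposition 2.1 and Lemma 5.1(2) show that both $s$ and $s\rho'$ are typical w.h.p. Hence, w.h.p., $s$ is typical and the $\rho$ with $s\rho'$ typical contribute at least half of $Z=\sum_\rho\Psi(s\rho)$. For these $\rho$,
$$\Psi(s\rho)=w(K)\Psi(s\rho')=w(K)\,e^{-\beta\vartheta e(R)+o(n)}\,\frac{\prod_af_a^{R,\rho'}(s_a)}{\Psi(s)}.$$
As $(K,\rho')$ determines $\rho$, we obtain, w.h.p.,
$$Z\le e^{o(n)}\sum_{R\in\mathcal R}e^{-\beta\vartheta e(R)}Z_L(R)\,\Theta_R .$$

Apply Proposition 2.3 to $Z_L(R)$, and Markov's inequality with (5.2) to $\Theta_R$. Since $|\mathcal R|=e^{o(n)}$, the resulting bounds hold for all $R$ simultaneously w.h.p. Moreover,
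$$\mathcal S|R|-\beta\vartheta e(R)=\bigl(|R|-b(R)\bigr)\mathcal B+\mathcal S\,b(R),\qquad\mathcal S\le k^{-5}.$$
The logarithm of each summand is thus at most
$$\bigl(|R|-b(R)\bigr)\mathcal B+\bigl(n-|R|+b(R)\bigr)\mathcal F-\bigl(\tfrac12k^{-3}-2k^{-5}\bigr)b(R)+\varepsilon_Ln+o(n).$$
Because $0\le|R|-b(R)\le n$, this is at most $n\max\{\mathcal F,\mathcal B\}+\varepsilon_Ln+o(n)$. Let $L\to\infty$. ∎

## 6. Moment computations

*In this section we prove Propositions 2.1 and 2.5. We use only Section 1.4 and the definitions of Section 2.*

For uniformly random $s$, direct calculation gives
$$\mathbb E\bigl[\psi(s_a)\psi((s\rho)_a)\bigr]=(1-cp)^2\,\frac{1+\lambda\mathbf 1\{\rho\equiv1\text{ on }a\}}{1+\lambda p},\tag{6.1}$$
$$\mathbb E\sqrt{\psi(s_a)\psi((s\rho)_a)}=1-cp-p(1-e^{-\beta/2})^2\,\mathbf 1\{\rho\not\equiv1\text{ on }a\}.\tag{6.2}$$

### 6.1. Cluster expansions

For $Y\subset V$, let $U_1(Y)=U(f)$, where $f_a=\psi$ for $a\subset Y$ and $f_a=1$ otherwise. Define $U_2(Y,\rho)$ in the same way from $f_a=\psi(s_a)\psi((s\rho)_a)$. With $\rho$ uniformly random, set
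$$\Xi(Y)=(1+\lambda p)^{-e(Y)}\sum_A\lambda^{|A|}\,\mathbb E_\rho\bigl[\mathbf 1\{\rho\equiv1\text{ on each }a\in A\}\,e^{U_2(Y,\rho)}\bigr].$$
Here $A$ ranges over the sets of clauses inside $Y$ whose connected components cover at most $L$ variables each. Put $\gamma=\mathcal F-\ln2-\frac dk\ln(1-cp)$.

**Lemma 6.1.** *We have $|\gamma|\le k^{-20}$ and, uniformly in $Y$,*
$$U_1(Y)=\gamma|Y|+O(k^{-20}b(Y))+o(n),\qquad\ln\Xi(Y)=2\gamma|Y|+O(k^{-20}b(Y)+\varepsilon_Ln)+o(n).$$

*Proof.* *Convergence.* Allow $c$ to be complex, with $|c|<2$. Put $g_a=f_a/\mathbb Ef_a-1$, so that
$$e^{U_2(Y,\rho)}=\sum_C\mathbb E_s\prod_{a\in C}g_a,$$
where $C$ ranges over the sets of clauses inside $Y$. A term vanishes if some clause of $C$ has no partner in $C$. Thus $(1+\lambda p)^{e(Y)}\Xi(Y)$ is a polymer partition function. A polymer is a pair $(A,C)$ whose clauses form a connected hypergraph, and two polymers are compatible if they share no variable. The size of a polymer is its number of clauses.

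Split a polymer into *pieces*, namely the single clauses of $A$ and the components of $C$ in the partner graph. Since $A$ is a forest, it covers at least $(k-1)|A|$ variables. So each clause of $A$ contributes a factor of at most $2p|\lambda|=O(p^2)$ to the weight.

Next, $g_a=O(p)$ except on at most two patterns, where $g_a=O(1)$. For every $\rho$, a piece of $C$ with $j$ clauses therefore contributes at most $O(\sqrt p)^j$, by Finner's inequality with $t=2$. If $j\le4$, the piece is a tree, and integrating out its leaves gives the better bound $O(p)^j$. At most $(ek)^j$ pieces of size $j$ contain a given clause.

Hence the pieces that cover a given variable have total weight $O(dk^2p^2)=O(k^3p)$, even after multiplication by $e^{3\,\mathrm{size}}$. Summing over trees of pieces by induction on the depth, as in Lemma 3.1, gives
$$\sum_{\text{polymers covering }v}|\mathrm{weight}|\,e^{2\,\mathrm{size}}\le k^{-30}.$$
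Under this condition, the theorem of Kotecký and Preiss [17] expresses the logarithm of the polymer partition function as a sum over the clusters inside $Y$. The cluster weights $\zeta$ are analytic in $c$, depend only on the polymers in the cluster, and satisfy
$$\sum_{\text{clusters covering }v}|\zeta|\,e^{\mathrm{size}}\le k^{-30}.\tag{6.3}$$

*Locality.* Clusters of bounded size are the same as on the infinite hypertree, and (6.3) controls the others. On the hypertree all clauses are equivalent. So by (6.3) the clusters that use a given clause have total $|\zeta|$ at most $k^{-30}/d$. Distribute each $\zeta$ equally among the variables that the cluster covers. A cluster that meets $Y$ without lying inside $Y$ uses one of at most $d\,b(Y)$ clauses. Hence
$$\ln\Xi(Y)=\xi(c)|Y|+O(k^{-20}b(Y)+\varepsilon_Ln)+o(n).$$
Here $\xi(c)$ is the sum per variable on the hypertree, including the term $-\frac dk\ln(1+\lambda p)$, with the bound $L$ removed. The expansion still converges without that bound, since on the hypertree every $A$ is a forest.

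In the same way, $U_1(Y)=\xi_1(c)|Y|+O(k^{-20}b(Y))+o(n)$ with $|\xi_1|\le k^{-30}$. The functions $\xi$, $\xi_1$ and $\gamma$ are analytic for $|c|<2$, where $q$ is continued as the root close to $1/2$. It therefore suffices to prove that $\xi_1=\gamma$ and $\xi=2\gamma$ for all sufficiently small $c>0$.

*Identification.* For such $c$, the expansion on $H$ converges with no restriction on $A$, because $\lambda$ is as small as we please. By (6.1),
$$\mathbb EZ=2^n(1-cp)^{|E|}e^{n\xi_1+o(n)},\qquad\mathbb EZ^2=4^n(1-cp)^{2|E|}e^{n\xi+o(n)}.$$
Up to constant factors, both moments are partition functions of spin systems on $H$. The spin at $v$ consists of the values of $s$ at $v$ and, for the second moment, of $\rho_v$. For small $c$ both systems satisfy Dobrushin's uniqueness condition. Their local limits can thus be read off from any Belief Propagation fixed point.

For the first moment, let each variable send the message that its literal is false with probability $q$. A clause replies with the message $m$ given by $m(1)=1/(2-cq^{k-1})=q$. Passing $m$ through a pair reproduces the original message. This fixed point gives $\nu_\infty$. Consequently the derivative of $n^{-1}\ln\mathbb EZ$ with respect to $c$ tends to $-\frac dk\,q^k/(1-cq^k)$. This is $d\mathcal F/dc$, since the formula for $\mathcal F$ is stationary in $q$.

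For the second moment, take the product of two such messages, one for $s$ and one for $s\rho$. Each complete pair at $v$ contributes $2m(1)^2m(-1)^2$ whatever the value of $\rho_v$, so this is again a fixed point. Under it, both $s_a$ and $(s\rho)_a$ have their $\nu_\infty$-law. The derivative of $n^{-1}\ln\mathbb EZ^2$ therefore tends to $2\,d\mathcal F/dc$. Integrating from $c=0$ completes the proof. ∎

*Proof of Proposition 2.1.* Part (1) is Lemma 6.1 with $Y=V$.

For (2), prescribe $s$ on the set $\Delta$ of clauses that meet a given ball. This fixes at most one literal in every other clause. The expansion above therefore applies also to the conditional expectation of $\prod_{a\notin\Delta}\psi(s_a)$, with larger absolute constants. In the ratio with $\langle\psi\rangle$, all clusters that avoid $\Delta$ and its partners cancel. By (6.3), the probability of the prescription converges to a limit that is analytic in $c$. The limit agrees with $\nu_\infty$ for small $c$, and hence for all $c\in(0,1)$.

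Now prescribe $s$ on $j$ such balls at mutual distance greater than $r$. The logarithm of the probability is additive over the balls, apart from clusters that reach two of them. By (6.3), the joint law is at most $e^{\eta j}$ times the product of its marginals, where $\eta\to0$ as $r\to\infty$. Choose $r$ so that $\eta$ is much smaller than $\delta^2/C^2$. Partition $V$ into boundedly many classes whose balls are at mutual distance greater than $r$. Discard the classes that are too small to contribute $\delta n/2$ in total, and apply Hoeffding's inequality to each of the others. This proves (3). ∎

### 6.2. Proof of Proposition 2.5

If $\kappa<0.69$, take $R=B=\emptyset$ and let $\rho$ range over all assignments. Let $N_{\rm in}$ be the number of inner clauses that meet $B$. In the critical range $p(1-e^{-\beta/2})^2\ge\lambda/2$. By (6.1) and (6.2),
$$\frac{\langle f^{R,\rho}\rangle}{\langle\psi\rangle}\le\Bigl(\frac{1-cp}{1+\lambda p}\Bigr)^{|E|-e(R)}e^{-\lambda N_{\rm in}/2}\,e^{U(f^{R,\rho})-U_1(V)}\sum_A\lambda^{|A|},\tag{6.4}$$
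where $A$ ranges over the sets of outer clauses on which $\rho\equiv1$.

**The exploration.** Put $j_0=k^{4/5}$ and $h=k^{1/10}$. Given $(\rho,A)$, we grow a set $M$, starting from $M=R$. A clause is *live* if $1\le|a\setminus M|\le j_0$ and $\rho\equiv1$ on $a\cap M$. At each step apply the first applicable rule, breaking ties by a fixed order.

- **E1.** Add to $M$ the variables of an *item*. An item is either a clause of $A$ that meets $M$ and has more than $j_0$ variables outside $M$, or a pair of intersecting clauses $a,a'\in A$ such that $a$ meets $M$ and $a'$ does not.
- **E2.** Add a variable $u\notin M$ that lies in more than $h/\lambda$ live clauses. Call $u$ an *error* if $\rho_u=-1$.
- **E3.** Add the variables of a minimal connected set of clauses of $A$ that avoids $M$ and covers more than $L$ variables.

The *record* is the sequence of steps, together with the errors. It determines the final set $M$, the set $W=M\cap\{\rho=1\}$, the set $A_0$ of clauses used by E1 and E3, and the number $r$ of errors. Put $N=|M\setminus R|$, so that $|W\setminus R|=N-r$.

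**Lemma 6.2.** *For every $N$,*
$$\sum_{\text{records with }|M\setminus R|=N}\lambda^{|A_0|}k^{-r}\le\exp\bigl(k^{-3/4}N+k^{-6}b(R)+\varepsilon_Ln\bigr).$$

*Proof.* Number the added variables $1,\dots,N$ in order of addition. Attach an item to $R$ if its first clause meets $R$. Otherwise attach it to the earliest added variable of that clause. We encode the record by

- the items attached to $R$;
- for each $i\le N$, the items attached to the $i$th variable, described by their positions relative to that variable;
- the indices of the errors;
- the collection of sets used by E3.

These data allow us to replay the exploration. If E1 applies, the next item is attached to $R$ or to a variable already added, and it is the first applicable item among those known. Otherwise the step of E2, if there is one, is determined by the current state and the error indices. Failing that, the next step uses the first remaining set of the last collection.

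Let $x=k^{-10}$. Give each clause weight $\lambda$, and give an extra factor $x$ to each item and to each clause used by E3. The sets used by E3 are trees, so there are at most $N/j_0$ extra factors.

The possible items at one variable have total weight at most $xd\lambda(1+kd\lambda)\le2k^3x$. Those at $R$ have total weight at most $2k^3x\,b(R)$. The connected sets of clauses that cover a given variable have total weight at most $\sum_{j\ge1}(ekd\lambda x)^j\le1$, and E3 is used at most $n/L$ times. The errors contribute at most $(1+1/k)^N$. The sum is therefore at most
$$x^{-N/j_0}\exp\bigl(2k^3x(N+b(R))+N/k\bigr)\sum_{i\le n/L}\binom ni ,$$
which implies the assertion. ∎

**The contribution of one record.** Fix a record. The clauses of $A\setminus A_0$ fall into three classes.

- The set $A_1$ of those inside $M$. They are outer clauses inside $W$, of which there are $e(W)-e(R)+N_{\rm in}$.
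- The set $A_2$ of those that meet both $M$ and its complement. They are live, since E1 does not apply.
- The set $A_3$ of those that avoid $M$. Since E1 and E3 do not apply, they avoid the clauses of $A_2$, and their components cover at most $L$ variables each.

Let $Y$ be the set of variables that lie neither in $M$ nor in a clause of $A_2$, and put
$$\Lambda=|B|+b(R)+N+k|A_2|.$$
Modify $f^{R,\rho}$ by using $\psi$ on all inner clauses, and $1$ on all clauses contained in neither $R$ nor $Y$. This changes at most $d\Lambda$ factors. Since $R$ and $Y$ are disjoint, Lemma 1.5 gives
$$U(f^{R,\rho})=U_1(R)+U_2(Y,\rho)+O(dkp^2\Lambda).$$

The values of $\rho$ outside $Y$ are determined by the record and $A_2$. Summing $(1+\lambda p)^{-e(Y)}\lambda^{|A_3|}e^{U_2(Y,\rho)}$ over $A_3$ and over the values of $\rho$ on $Y$ gives at most $2^{|Y|}\Xi(Y)$. We have $b(Y)\le k\Lambda$ and $n-|R|-|Y|\le\Lambda$. By Lemma 6.1,
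$$U_1(R)-U_1(V)+\ln\Xi(Y)+O(dkp^2\Lambda)\le\gamma(n-|R|)+k^{-10}\Lambda+\varepsilon_Ln+o(n).$$

Next we sum over $A_2$. Put $\tilde\lambda=\lambda\exp(k^{-9})$, which absorbs the part of $k^{-10}\Lambda$ that depends on $A_2$. Let $N_{\rm live}$ be the final number of live clauses. Since E2 does not apply, each variable outside $M$ lies in at most $h/\lambda$ of them. Finner's inequality with $t=h/\lambda$ gives
$$\begin{aligned}\sum_{A_2}\tilde\lambda^{|A_2|}2^{|Y|}&=2^{n-|M|}\,\mathbb E_\rho\prod_{a\text{ live}}\bigl(1+\tilde\lambda\mathbf 1\{\rho\equiv1\text{ on }a\setminus M\}\bigr)\\&\le2^{n-|M|}\Bigl(\frac{1+e^{h\tilde\lambda/\lambda}}2\Bigr)^{\lambda N_{\rm live}/h}\le2^{n-|M|}\exp\Bigl(\lambda\Bigl(1-\frac1{2h}\Bigr)N_{\rm live}\Bigr).\end{aligned}$$

Finally we sum over $A_1$. Altogether, the contribution of the record to the sum of (6.4) over $\rho$ is at most
$$(1-cp)^{|E|-e(R)}(2e^\gamma)^{n-|R|}\cdot\lambda^{|A_0|}k^{-r}\cdot\exp\bigl(\Phi+k^{-10}(|B|+b(R)+N)+\varepsilon_Ln+o(n)\bigr),\tag{6.5}$$
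where
$$\Phi=-N\ln2+\lambda\bigl(e(W)-e(R)\bigr)+\frac\lambda2N_{\rm in}+\lambda\Bigl(1-\frac1{2h}\Bigr)N_{\rm live}+r\ln k .$$

**The cost of the interface.** Call a clause *dead* if it was live when one of its variables was added as an error. A dead clause is never live again, so the number of dead clauses satisfies $\lambda N_{\rm dead}\ge hr$.

The live clauses, the dead clauses and the inner clauses that meet $B$ form three disjoint classes, and none of these clauses lies inside $W$. Live and dead clauses have at least $k-j_0$ variables in $W$. The third class has at least $kN_{\rm in}-d|B|$ incidences with $W$. Therefore
$$\kappa\bigl(b(W)+|B|\bigr)\ge\lambda(1-k^{-1/5})(N_{\rm in}+N_{\rm live}+N_{\rm dead}).$$
Since $|W|\le|R|-|B|+N$, we also have
$$\lambda\bigl(e(W)-e(R)\bigr)\le\kappa N+\kappa b(R)-\kappa\bigl(b(W)+|B|\bigr).$$
Combining these bounds with $(1-\frac1{4h})(1-k^{-1/5})\ge1-\frac1{2h}$ and $h/2\ge1+\ln k$ yields
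$$\Phi\le(\kappa-\ln2)N+\kappa b(R)-\frac\kappa{4h}b(W)-r.\tag{6.6}$$

The first two factors of (6.5) multiply to
$$\exp\bigl((n-|R|+b(R))\mathcal F-(\ln2+\gamma)b(R)\bigr).\tag{6.7}$$

If $\kappa<0.69$, then $R=B=\emptyset$, and (6.6) gives $\Phi\le-0.003N$. Sum (6.5) over all records by Lemma 6.2, and let $L\to\infty$. This proves the second assertion of Proposition 2.5.

In the critical range the record comes from some $\rho\in\mathcal A(R,B)$, so $W$ satisfies (2.2). Since $\kappa/4\ge1/6$ and $|W\setminus R|=N-r$, inequality (6.6) gives
$$\Phi\le\kappa b(R)+k^{-5}N-\tfrac16\bigl(k^{-7/10}N+k^{7/30}|B|+k^{-21/10}b(R)\bigr)+o(n).$$
Insert this bound and (6.7) into (6.5), and apply Lemma 6.2. The total coefficient of $N$ in the exponent is negative, because $k^{-7/10}$ dominates $k^{-3/4}$. The coefficient of $|B|$ is at most $-k^{1/5}$. Apart from the term $(n-|R|+b(R))\mathcal F$, the coefficient of $b(R)$ is at most $-k^{-3}$, because $\kappa-\ln2-\gamma\le2k^{-5}$. Summing over $N\le n$ and letting $L\to\infty$ proves the first assertion. ∎

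## References

1. D. Achlioptas, A. Coja-Oghlan: Algorithmic barriers from phase transitions. FOCS 2008.
2. D. Achlioptas, F. Vorobyev: The random $k$-SAT threshold. arXiv:2612.21251.
3. S. Arora, B. Barak, D. Steurer: Subexponential algorithms for unique games and related problems. FOCS 2010.
4. V. Bapst, A. Coja-Oghlan: The condensation phase transition in the regular $k$-SAT model. arXiv:1507.03512.
5. F. Bencs, M. Borbényi, P. Csikvári: Random cluster model on regular graphs. arXiv:2205.06565.
6. J. van den Berg: A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. Comm. Math. Phys. 152 (1993).
7. A. Coja-Oghlan, F. Krzakala, W. Perkins, L. Zdeborová: Information-theoretic thresholds from the cavity method. Adv. Math. 333 (2018).
8. A. Coja-Oghlan, L. Zdeborová: The condensation transition in random hypergraph 2-coloring. SODA 2012.
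9. A. Dembo, A. Montanari, N. Sun: Factor models on locally tree-like graphs. arXiv:1110.4821.
10. U. Feige: Refuting smoothed 3CNF formulas. FOCS 2007.
11. H. Finner: A generalization of Hölder's inequality and some probability inequalities. Ann. Probab. 20 (1992).
12. V. Guruswami, J.-T. Hsieh, P. Kothari, P. Manohar: Efficient algorithms for semirandom planted CSPs at the refutation threshold. arXiv:2309.16897.
13. S. H. Hassani, N. Macris, R. Urbanke: Threshold saturation in spatially coupled constraint satisfaction problems. arXiv:1112.6320.
14. K. He, Z. Li, K. Yang: Condensation and counting in random $k$-SAT. arXiv:2612.43793.
15. T. Helmuth, M. Jenssen, W. Perkins: Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs. arXiv:2006.11580.
16. A. Kolla: Spectral algorithms for unique games. Comput. Complexity 20 (2011).
17. R. Kotecký, D. Preiss: Cluster expansion for abstract polymer models. Comm. Math. Phys. 103 (1986).
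18. F. Krzakala, A. Montanari, F. Ricci-Tersenghi, G. Semerjian, L. Zdeborová: Gibbs states and the set of solutions of random constraint satisfaction problems. Proc. Natl. Acad. Sci. 104 (2007).
19. A. Montanari, M. Ren: Free energy of Ising models under a spectral condition. arXiv:2608.06500.
20. OpenAI: The Mézard–Parisi formula for diluted spin glasses. Preprint, 2026.
21. D. Panchenko: The Mézard–Parisi formula. arXiv:2610.39545.
22. W. Samotij: Counting independent sets in graphs. European J. Combin. 48 (2015).
23. A. Sly, N. Sun, Y. Zhang: The number of solutions for random regular NAE-SAT. arXiv:1604.08546.
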